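# A short proof of the Tong–Wei theorem on the two-dimensional Peskin problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tong and Wei proved that an elastic string in a planar Stokes flow exists for all time and converges to a circle if a certain angle, which depends only on its shape, is initially less than $\pi/4$. We give a short proof of their full theorem, with a slightly sharper curvature bound. The only result on the Peskin problem that we quote is the local theory of Mori, Rodenberg and Spirn, which the original proof also uses.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. The position $X(s,t)\in\mathbb C=\mathbb R^2$ of a closed Hookean string in a Stokes fluid satisfies
$$
\partial_tX(s)=\int_{\mathbb T}G\big(X(s)-X(\sigma)\big)X''(\sigma)\,d\sigma,\qquad G(z)=\frac1{4\pi}\Big(-\log|z|\,\mathrm{Id}+\frac{z\otimes z}{|z|^2}\Big).\tag{1}
$$
Integration by parts gives a form that makes sense for $C^{1,\alpha}$ curves:
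$$
\partial_tX(s)=\frac1{4\pi}\,\mathrm{p.v.}\!\int_{\mathbb T}\operatorname{Re}\left[\frac{X'(\sigma)^2}{(X(\sigma)-X(s))^2}\right]\big(X(\sigma)-X(s)\big)\,d\sigma.\tag{2}
$$

A curve is *well-stretched* with constant $\lambda>0$ if $|X(s)-X(\sigma)|\ge\lambda|s-\sigma|_{\mathbb T}$ for all $s,\sigma$. As in [TW], curves are oriented counterclockwise. We write $\kappa$ for the curvature and $h^{1,\alpha}$ for the closure of $C^\infty(\mathbb T)$ in $C^{1,\alpha}(\mathbb T)$. Put
$$
J(s,\sigma)=\frac{X'(s)X'(\sigma)}{(X(s)-X(\sigma))^2},\qquad \Phi=\arg J\in(-\pi,\pi],\qquad \Phi(s,s)=0,
$$
and
$$
\phi(t)=\sup_{s,\sigma}|\Phi(s,\sigma,t)|,\qquad \tau(t)=\int_0^t\cos2\phi(t')\,dt'.
$$

**Theorem.** *Let $X_0\in h^{1,\alpha}$, $0<\alpha<1$, be well-stretched and enclose area $\pi R^2$. Suppose that $|\Phi|<\pi/4$ everywhere for $X_0$. Then (2) has a unique solution $X\in C_{\rm loc}([0,\infty);C^{1,\alpha})\cap C^1_{\rm loc}([0,\infty);C^\alpha)$ with $X(\cdot,0)=X_0$. It has the following properties, where $C,c>0$ are universal.*

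*(i) $X\in C^1_{\rm loc}([\delta,\infty);C^n)$ for all $\delta>0$ and $n\in\mathbb N$.*

*(ii) There is a universal strictly increasing function $\lambda_\circ$ on $[0,\infty)$, with $\lambda_\circ(0)=0$, such that $X(\cdot,t)$ is well-stretched with constant $\lambda_\circ(t)R$.*

*(iii) The function $\phi$ is continuous and non-increasing, and*
$$\phi(t)\le\phi(0)\min\{e^{-\mu t},Ce^{-t/\pi^2}\},\qquad \mu=(4-2\sqrt2)/\pi^3.$$

*(iv) For $t>0$,*
$$\|R\kappa(\cdot,t)-1\|_{L^\infty}\le C\phi(0)\exp\Big(\frac C{\tau(t)}-\frac t{\pi^2}\Big).$$

*(v) There are $x_\infty\in\mathbb C$ and $s_\infty\in\mathbb T$ such that, whenever $t\ge\delta>0$,*
$$\big\|X(s,t)-x_\infty-Re^{i(s+s_\infty)}\big\|_{H^2}\le K(\delta,X_0)\,e^{-ct}.$$

### Previous results

Lin and Tong [LT] and Mori, Rodenberg and Spirn [MRS] proved local well-posedness and the stability of circles. Global results near equilibrium in critical spaces are due to García-Juárez, Mori and Strain [GMS], Chen and Nguyen [CN], and García-Juárez and Haziot [GH]. Tong [T] treated a straight string with large stretching. See [GHKMZ, §1.1] for a recent survey.

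The theorem above is Theorem 1.1 of Tong and Wei [TW], except that their version of (iv) has an unspecified rate and no factor $\phi(0)$. To my knowledge, theirs is the only previous proof.

### What is new

The contribution is a simpler proof. Like Tong and Wei, we estimate in turn the angle, the curvature, the stretching $|X'|$, and $Z=\partial_s\log|X'|$. Their longest arguments are replaced as follows.

1. **Curvature.** We maximize $|Rk-1|$, where $k(s,\sigma)$ is the curvature of the circle tangent to the string at $X(s)$ and passing through $X(\sigma)$. A first-derivative test shows that a large maximum is attained on the diagonal. This removes the osculating-circle lemma [TW, Lemma 4.2]. One Riccati inequality then replaces the four estimates (upper and lower, short and long time) of [TW, Proposition 4.1].

2. **Higher regularity.** In arclength, $\partial_t\log|X'|$ is a half-Laplacian term plus a log-Lipschitz remainder. This gives one linear differential inequality, which yields both global existence and decay. We need neither the explicit equation for $Z$ with its cancellations nor the energy identity [TW, Lemmas 5.1, 5.5 and Propositions 5.2, 5.3].

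3. **Geometry.** All the geometric estimates follow from computing the enclosed area after an inversion. The proof that the curve is star-shaped [TW, Proposition 3.2] is not needed.

4. **Evolution equations.** All three equations that we use come from the single algebraic identity (10).

Several ideas are taken from [TW], and we prove again everything that we use. These are the equations (7)–(9), the sector argument in §4, the inversion $Y$, the logarithmic gain from Cauchy–Schwarz, and the use of $\|Z\|_{L^2}$ and $X''-iX'$. The logarithmic gain and the norm $\|Z\|_{L^2}$ go back to [T]. The function $k$ is familiar from Andrews' non-collapsing argument [A]. The dichotomy for its extrema, local curvature or normal chord, is familiar from the theory of knot thickness [GM].

## 2. Preliminaries

**Local theory** ([MRS, Theorems 1.3, 1.4, 1.8(i) and Corollary 1.5]). *Every well-stretched $X_0\in h^{1,\alpha}$ generates a unique maximal well-stretched solution $X\in C([0,T);C^{1,\alpha})\cap C^1([0,T);C^\alpha)$ of (2). It belongs to $C^1((0,T);C^n)$ for every $n$, satisfies (1) for $t>0$, and conserves the enclosed area. If $T<\infty$, then $\|X'(\cdot,t)\|_{C^{1/2}}/\lambda(t)\to\infty$ as $t\uparrow T$, where $\lambda(t)$ is the best well-stretched constant.*

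Being well-stretched is an open condition in $C^1$, so any solution in this regularity class with initial value $X_0$ agrees with $X$ on $[0,T)$. It remains to prove $T=\infty$ and (ii)–(v).

The equation is invariant under dilations of $X$, so **we assume $R=1$**. Constants $C,c>0$ are universal, $C_\delta,c_\delta>0$ depend only on $\delta$, and $K$ depends on $\delta$ and $X_0$.

We use Hamilton's trick for differentiating a maximum. Suppose $F(z,t)$ and $\partial_tF$ are continuous and $z$ ranges over a compact set. Then $\max_zF$ is locally Lipschitz in $t$. Wherever it is differentiable, its derivative equals $\partial_tF(z,t)$ at *every* maximum point $z$, because $F(z,\cdot)$ touches it from below. Differential inequalities for maxima and minima are understood almost everywhere.

**Lemma 1.** *Let $a,b>0$. If $u$ is locally Lipschitz on $(t_0,t_1)$ and $u'\le a-bu^2$ on $\{u>0\}$, then*
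$$u(t)\le\sqrt{a/b}+\frac1{b(t-t_0)}.$$

*Proof.* The function $v=u-\sqrt{a/b}$ satisfies $v'\le-bv^2$ where it is positive. So if $v(t)>0$, then $v\ge v(t)$ on $(t_0,t]$ and $(1/v)'\ge b$ there. Integrate. ∎

**Notation.** Write $X'=ge^{i\theta}$ with $g=|X'|$, and let $L=\int_{\mathbb T}g\,ds$ be the length. Let $\partial_\ell=g(s)^{-1}\partial_s$, so that $\kappa=\partial_\ell\theta$. For $s\ne\sigma$ define
$$
w(s,\sigma)=\frac{X'(\sigma)}{X(\sigma)-X(s)},\qquad Y(s,\sigma)=\frac{e^{i\theta(s)}}{X(s)-X(\sigma)}=\xi+\frac i2k,
$$
with $\xi$ and $k$ real. This $k$ is the two-point curvature of the introduction. Directly from the definitions,
$$
J=\partial_sw=-g(s)Yw=g(s)\,\partial_\sigma Y.\tag{3}
$$
Also $\partial_\ell Y=i\kappa(s)Y-Y^2$ and $\partial_s\log J=X''(s)/X'(s)-2g(s)Y$. Taking imaginary parts gives
$$
\partial_\ell k=2\xi\,(\kappa(s)-k),\qquad \partial_\ell\Phi=\kappa(s)-k.\tag{4}
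$$

Near the diagonal, put $Q=\int_0^1X'(s+a(\sigma-s))\,da$. Then $(\sigma-s)^2J=X'(s)X'(\sigma)/Q^2$, which equals $1$ at $\sigma=s$. Hence $|\Phi|$ is continuous on $\mathbb T^2\times[0,T)$. In particular $\phi$ is continuous and $\phi(0)<\pi/4$. For $t>0$ we also have
$$
(\sigma-s)g(s)Y=-\frac{X'(s)}Q=-1+(\sigma-s)\frac{X''(s)}{2X'(s)}+O\big((\sigma-s)^2\big).
$$
So, while $t>0$ and $\phi<\pi/4$, the functions $\Phi$ and $k$ are smooth on $\mathbb T^2$ and $C^1$ in time, with $k(s,s)=\kappa(s)$.

**Finite parts.** Suppose $F(s,\sigma)$ is smooth off the diagonal and $(\sigma-s)^nF$ extends smoothly across it for some $n$. By Taylor's formula, $\int_{\varepsilon<|r|<\pi}F(s,s+r)\,dr$ is a polynomial in $1/\varepsilon$ plus $o(1)$. Its constant term is Hadamard's finite part $\mathrm{f.p.}\!\int F\,d\sigma$. It satisfies
$$
\mathrm{f.p.}\!\int\partial_\sigma F\,d\sigma=0,\qquad \partial_s\,\mathrm{f.p.}\!\int F\,d\sigma=\mathrm{f.p.}\!\int\partial_sF\,d\sigma.\tag{5}
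$$
The first rule holds because the boundary term $F(s,s-\varepsilon)-F(s,s+\varepsilon)$ is odd in $\varepsilon$. For the second, differentiating the Taylor expansion in $s$ gives $\mathrm{f.p.}\!\int(\partial_s+\partial_\sigma)F\,d\sigma$, and the first rule removes the extra term.

If the pole is at most simple, the finite part is the principal value and therefore respects pointwise inequalities.

## 3. The evolution equations

Given distinct points $s_0=\sigma,s_1,s_2$, define real numbers $\psi_0,\psi_1,\psi_2$ by
$$\Phi(s_i,s_j)=\psi_i+\psi_j\qquad(i\ne j).$$
Thus $2\psi_0=\Phi(s_1,\sigma)+\Phi(s_2,\sigma)-\Phi(s_1,s_2)$. Put $w_j=w(s_j,\sigma)$ and $\Delta=w_1-w_2$. Writing $\Delta$ over a common denominator gives
$$
\Delta^2=\frac{J(s_1,\sigma)J(s_2,\sigma)}{J(s_1,s_2)}=|\Delta|^2e^{2i\psi_0}.\tag{6}
$$

**Lemma 2.** *While $t>0$ and $\phi<\pi/4$,*
$$
4\pi\,\partial_t\log g(s)=\mathrm{p.v.}\!\int\big(|w|^2\cos2\Phi-|J|\cos\Phi\big)\,d\sigma,\tag{7}
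$$
$$
4\pi\,\partial_t\Phi(s_1,s_2)=-\mathrm{p.v.}\!\int\sum_{j=1}^2|w_j|^2\big(\sin2\Phi(s_j,\sigma)-\sin2\psi_0\big)\,d\sigma,\tag{8}
$$
$$
4\pi\,\partial_t\kappa(s)=-3\,\mathrm{p.v.}\!\int|w|^2\big(\kappa(s)-k\big)\cos2\Phi\,d\sigma.\tag{9}
$$

*Proof.* The integrand in (2) is $v(s,\sigma)=X'(\sigma)\operatorname{Re}(w^2)/w$. Put $h_j=\operatorname{Re}(w_j^2)$ and $S=w_1+w_2$. Since $h_1-h_2=\operatorname{Re}(S\Delta)$,
$$
\frac{v(s_1,\sigma)-v(s_2,\sigma)}{X(s_1)-X(s_2)}=\frac{h_1w_2-h_2w_1}{\Delta}=\frac{S\operatorname{Re}(S\Delta)}{2\Delta}-\frac{h_1+h_2}2.
$$
The first term on the right is $\frac14(S^2+|S|^2\bar\Delta/\Delta)$. Insert the parallelogram identities $S^2=2w_1^2+2w_2^2-\Delta^2$ and $|S|^2=2|w_1|^2+2|w_2|^2-|\Delta|^2$, and use (6):
$$
\frac{v(s_1,\sigma)-v(s_2,\sigma)}{X(s_1)-X(s_2)}=\frac12\sum_{j=1}^2\Big(|w_j|^2e^{-2i\psi_0}+i\operatorname{Im}(w_j^2)\Big)-\frac12\operatorname{Re}(\Delta^2).\tag{10}
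$$
Letting $s_2\to s_1=s$ gives $\partial_sv/X'(s)=|w|^2e^{-2i\Phi}+i\operatorname{Im}(w^2)$. Hence, by (2) and (5),
$$
4\pi\,\partial_t\log g=\mathrm{f.p.}\!\int|w|^2\cos2\Phi\,d\sigma,\qquad
4\pi\,\partial_t\theta=\mathrm{f.p.}\!\int\big(\operatorname{Im}(w^2)-|w|^2\sin2\Phi\big)\,d\sigma.\tag{11}
$$

Equation (7) follows because $|J|\cos\Phi=g(s)\partial_\sigma\xi$ has finite part integral zero.

For (8), insert (10) and (11) into
$$
\partial_t\Phi(s_1,s_2)=\partial_t\theta(s_1)+\partial_t\theta(s_2)-2\operatorname{Im}\frac{\partial_tX(s_1)-\partial_tX(s_2)}{X(s_1)-X(s_2)}.
$$
The terms $\operatorname{Im}(w_j^2)$ cancel.

For (9), use $\partial_t\kappa=\partial_\ell(\partial_t\theta)-\kappa\,\partial_t\log g$. By (3), $\partial_\ell w=-Yw$ and $w^2Y=|w|^2e^{2i\Phi}\bar Y$. Together with (4), this gives
$$
\begin{aligned}
\partial_\ell\operatorname{Im}(w^2)&=|w|^2\big(k\cos2\Phi-2\xi\sin2\Phi\big),\\
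\partial_\ell\big(|w|^2\sin2\Phi\big)&=|w|^2\big(2(\kappa-k)\cos2\Phi-2\xi\sin2\Phi\big).
\end{aligned}
$$
The difference is $|w|^2(3k-2\kappa)\cos2\Phi$, so (9) follows from (5) and (11).

The resulting finite parts are principal values. In (7) the double poles cancel, and in (8) and (9) each double pole is multiplied by a smooth factor that vanishes there. ∎

## 4. The angle: proof of (iii)

Consider a time $t>0$ at which $\phi<\pi/4$. We first show that
$$|\psi_j|\le\phi\qquad(j=0,1,2).$$
By (3), one of $\pm\Delta$ is the integral of $J(\cdot,\sigma)$ over the arc between $s_1$ and $s_2$ that avoids $\sigma$. It therefore lies in the convex sector $|\arg z|\le\phi$. By (6), $2\psi_0$ is congruent modulo $2\pi$ to a number in $[-2\phi,2\phi]$. Since $|2\psi_0|\le3\phi$, it equals that number. The bounds for $\psi_1$ and $\psi_2$ follow by symmetry.

Suppose that $\Phi(s_1,s_2)=\phi>0$. Then $\psi_1+\psi_2=\phi$, so $\psi_1,\psi_2\in[0,\phi]$. The bracket with $j=1$ in (8) is the integral of the cosine over a subinterval of $[-2\phi,2\phi]$ of length $2\psi_1$. Such an integral is smallest for an interval at one end, such as $[2\psi_2,2\phi]$. Thus
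$$
\sin2\Phi(s_1,\sigma)-\sin2\psi_0\ge\sin2\phi-\sin2\psi_2\ge0,
$$
and likewise with $1$ and $2$ exchanged. By concavity of the sine, the two brackets add up to at least $2(\sin2\phi-\sin\phi)$.

Every chord has length at most $L/2$, so $|w_j|^2\ge4g(\sigma)^2/L^2$. By Cauchy–Schwarz, this lower bound has integral at least $2/\pi$. So (8) gives
$$
\phi'\le-\pi^{-2}(\sin2\phi-\sin\phi).\tag{12}
$$
If instead $\Phi(s_1,s_2)=-\phi$, change the sign of every angle in this argument. If $\phi(t)=0$, then $t$ is a minimum point of $\phi$ and (12) is trivial.

By continuity, $\phi$ is non-increasing and stays below $\pi/4$ on $[0,T)$.

The function $\sin2x-\sin x$ is concave on $[0,\pi/4]$, so it lies above its chord $\pi^2\mu x$. This gives $\phi(t)\le\phi(0)e^{-\mu t}$, and hence $\int_0^T\phi^2\,dt\le C$. The same function is at least $x(1-\frac43x^2)$, so
$$
\phi(t)\le\phi(0)\exp\Big(-\frac t{\pi^2}+\frac4{3\pi^2}\int_0^t\phi^2\Big)\le C\phi(0)e^{-t/\pi^2}.
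$$
This proves (iii) on $[0,T)$. Since $0\le1-\cos2\phi\le2\phi^2$, we also obtain
$$
t-C\le\tau(t)\le t.\tag{13}
$$

## 5. The inverted curve

Let $\ell(s,\sigma)$ be the length of the shorter arc between $X(s)$ and $X(\sigma)$.

**Lemma 3.** *There is a universal $C_0$ such that the following hold for $0<t<T$.*

*(a) $|k-1|\le C_0\,\phi\,(1+|\xi|)$ off the diagonal.*

*(b) $L\le C$ and $\ell(s,\sigma)\le C|X(s)-X(\sigma)|$.*

*(c) For every $s$ and every $A>0$,*
$$
\int_{\{|\xi|\le A\}}|w|^2\,d\sigma\ge c\log^2(1+A),\qquad \int_{\{|\xi|\le A\}}|J|\cos\Phi\,d\sigma=2Ag(s).
$$

*Proof.* Fix $s$. By (3), $|\arg\partial_\sigma Y|\le\phi$, and $|Y|\to\infty$ as $\sigma\to s$. So $Y(s,\cdot)$ traverses, from left to right, the graph $\{\xi+if(\xi):\xi\in\mathbb R\}$ of a function with $|f'|\le\tan\phi\le1$.

The Möbius map $z\mapsto e^{i\theta(s)}/(X(s)-z)$ preserves orientation, so it sends the interior of the string onto the region above this graph. It sends $\infty$ to $0$, so $b:=f(0)>0$. Changing variables in the enclosed area gives
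$$
\pi=\iint_{\eta>f(\xi)}\frac{d\xi\,d\eta}{(\xi^2+\eta^2)^2}.
$$

For $|\beta|\le\pi/4$, consider the wedge $\eta>b+|\xi|\tan\beta$. In polar coordinates $(r,\omega)$, with $\omega$ measured from the upward vertical, it is the set $r\cos(|\omega|+\beta)>b\cos\beta$. The same integral over this wedge therefore equals $F(\beta)/b^2$, where
$$
F(\beta)=\frac1{\cos^2\beta}\int_\beta^{\pi/2}\cos^2\omega\,d\omega.
$$
Since $|f(\xi)-b|\le|\xi|\tan\phi$, we obtain $F(\phi)\le\pi b^2\le F(-\phi)$. The function $F$ is smooth and positive on $[-\pi/4,\pi/4]$, and $F(0)=\pi/4$. Therefore
$$c\le b\le C,\qquad|2b-1|\le C\phi.$$
As $k=2f(\xi)$, this proves (a).

Next, $|f(\xi)-b|\le|\xi|$ gives $\max(|\xi|,b/2)\le|Y|\le b+2|\xi|$. So along the graph
$$
c(1+|\xi|)\le|Y|\le C(1+|\xi|),\qquad d\xi\le|dY|\le\sqrt2\,d\xi.
$$
The arclength element of the string is $g(\sigma)\,d\sigma=|dY|/|Y|^2$, so $L\le C$. One of the two arcs from $X(\sigma)$ to $X(s)$ has length at most
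$$
C\int_{|\xi(s,\sigma)|}^\infty\frac{da}{(1+a)^2}\le\frac C{|Y(s,\sigma)|}=C|X(s)-X(\sigma)|.
$$
This proves (b).

Finally, $|w|\,d\sigma=|dY|/|Y|$, so $\int_{\{|\xi|\le A\}}|w|\,d\sigma\ge c\log(1+A)$. Cauchy–Schwarz on $\mathbb T$ gives the first part of (c). The second part follows from $|J|\cos\Phi\,d\sigma=g(s)\,d\xi$. ∎

## 6. The curvature: proof of (iv)

Let
$$M(t)=\max_{\mathbb T^2}|k-1|\ \ge\ \|\kappa-1\|_{L^\infty}.$$
We prove that
$$
M(t)\le C\phi(0)\exp\Big(\frac C{\tau(t)}-\frac t{\pi^2}\Big),\qquad0<t<T.\tag{14}
$$

If $\phi(0)=0$, then $M\equiv0$ by Lemma 3(a). Otherwise put $p(t)=C_1\phi(0)e^{-\tau(t)/\pi^2}$. By (iii) and (13), we can choose a universal $C_1$ so that $p\ge2C_0\phi$. Lemma 3(a) then gives
$$
|k-1|\le\tfrac12\,p\,(1+|\xi|).\tag{15}
$$

Consider a time at which $M>p$. *Then the maximum $M$ is attained on the diagonal.* Indeed, suppose it is attained at $(s,\sigma)$ with $s\ne\sigma$. At this point $\xi\ne0$ by (15), and $0=\partial_\ell k=2\xi(\kappa(s)-k)$ by (4). Hence $k(s,\sigma)=\kappa(s)=k(s,s)$.

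Choose $s$ with $\kappa(s)-1=\pm M$. By the definition of $M$, we have $\pm(\kappa(s)-k(s,\sigma))\ge0$ for every $\sigma$. By (15), this quantity is at least $M/2$ where $1+|\xi|\le M/p$. Equation (9) and Lemma 3(c), with $A=M/p-1$, now give
$$
M'=\pm\partial_t\kappa(s)\le-c\,(\cos2\phi)\,M\log^2(M/p).
$$

Since $\tau'=\cos2\phi>0$, we may use $\tau$ as the time variable. The function $u=\log\max(1,M/p)$ satisfies
$$\frac{du}{d\tau}\le\frac1{\pi^2}-cu^2\qquad\text{on }\{u>0\}.$$
Lemma 1 gives $u\le C+C/\tau$. With (13), this is (14).

## 7. The stretching: proof of (ii)

Fix $\delta>0$. Because $\phi(t)\le\frac\pi4e^{-\mu t}$, both $\cos2\phi(t)$ and $\tau(t)$ are at least $c_\delta$ for $t\ge\delta/2$. So (14) gives
$$
M(t)\le C_\delta e^{-t/\pi^2}\qquad(\delta/2\le t<T).\tag{16}
$$
By (4) and Lemma 3(b),
$$
|\partial_\ell\Phi|\le2M,\qquad|\Phi(s,\sigma)|\le2M\ell(s,\sigma)\le CM|X(s)-X(\sigma)|.\tag{17}
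$$

Note that $|w|^2=|J|\,g(\sigma)/g(s)$. At a maximum point of $g$ we thus have $|w|^2\le|J|$, and the integrand of (7) is nonpositive. Hence **$\max g$ is non-increasing**.

Now let $s$ be a minimum point of $g$, put $m(t)=\min g$, and suppose $m<1$. Split the integral (7) at $|\xi|=1/m$. By Lemma 3(c), the part $|\xi|\le1/m$ contributes at least $c\cos2\phi\,\log^2(1/m)-2$. On the remaining part, $|w|^2\ge|J|$ and (17) show that the integrand is at least
$$
|J|(\cos2\Phi-\cos\Phi)\ge-2\Phi^2|J|\ge-CM^2m\,g(\sigma).
$$
Since $m<1$ and $L\le C$, this part contributes at least $-CM^2$.

Therefore $u=\log\max(1,1/m)$ satisfies $u'\le C_\delta-c_\delta u^2$ on $\{u>0\}$ for $t>\delta/2$. By Lemma 1,
$$
m(t)\ge c_\delta\qquad(\delta\le t<T).\tag{18}
$$

By Lemma 3(b), $|X(s)-X(\sigma)|\ge c\,\ell(s,\sigma)\ge c\,m\,|s-\sigma|_{\mathbb T}$. So for $\delta\le t<T$ the string is well-stretched with a constant $\lambda_\delta\in(0,1]$ that depends only on $\delta$. Statement (ii) holds on $[0,T)$ with $\lambda_\circ(0)=0$ and
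$$\lambda_\circ(t)=\frac t{1+t}\,\sup_{0<\delta\le t}\lambda_\delta\qquad(t>0).$$

## 8. Global existence and convergence

Fix $0<\delta<\min(1,T)$ and let $\delta\le t<T$. By §7, $M\le K$ and $c_\delta\le g\le K$.

Put $\rho=L/2\pi$. The isoperimetric inequality and Lemma 3(b) give $1\le\rho\le C$. At each fixed time, introduce the normalized arclength $x\in\mathbb T$ by $dx=g\,ds/\rho$. We use it only to evaluate integrals, and $\partial_t$ is always taken at fixed $s$. The function $\theta_x=\rho\kappa$ has mean $1$ in $x$ and differs from $\rho$ by at most $\rho M$. Hence
$$
|\rho-1|+|\theta_x-1|\le CM.\tag{19}
$$

Let $\Lambda$ be the Fourier multiplier $|n|$ in the variable $x$, and put $D_0(x,y)=|e^{ix}-e^{iy}|^2$. We use the standard formulas
$$
\Lambda u(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{u(x)-u(y)}{D_0}\,dy,\qquad
[u]^2:=\int u\Lambda u\,dx=\frac1{2\pi}\iint\frac{|u(x)-u(y)|^2}{D_0}\,dx\,dy.
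$$
Thus $[\,\cdot\,]$ is the $\dot H^{1/2}$ seminorm.

**Lemma 4.** *We have $4\rho\,\partial_t\log g=-\Lambda g+E$, where $[E]\le KM$.*

*Proof.* Put $D(x,y)=|X(x)-X(y)|^2/\rho^2$. Principal values at simple poles are invariant under smooth changes of variable, so (7) reads
$$
4\pi\rho\,\partial_t\log g=\mathrm{p.v.}\!\int\frac{g(y)\cos2\Phi-g(x)\cos\Phi}{D}\,dy.
$$
By (5), both $\cos\Phi/D=\partial_y(\rho\xi)$ and $1/D_0=\partial_y\big(\frac12\cot\frac{x-y}2\big)$ have finite part integral zero. The stated identity therefore holds with
$$
E(x)=\frac1\pi\int B(x,y)g(y)\,dy,\qquad B=\frac{\cos2\Phi}D-\frac1{D_0}=-\frac{2\sin^2\Phi}D+\frac{D_0-D}{DD_0}.
$$

Choose representatives with $r=|x-y|\le\pi$. Since $X_x=\rho e^{i\theta}$,
$$
D=\int_y^x\!\!\int_y^x\cos\big(\theta(a)-\theta(b)\big)\,da\,db,\qquad\partial_xD=2\int_y^x\cos\big(\theta(x)-\theta(b)\big)\,db.
$$
The same formulas hold for $D_0$ with $\theta$ replaced by the identity. By (19) and the inequality $|\cos u-\cos v|\le\frac12|u-v||u+v|$, corresponding integrands differ by at most $KMr^2$. Together with (17) and Lemma 3(b), this gives
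$$
\begin{gathered}
|D-D_0|+r|\partial_x(D-D_0)|\le KMr^4,\qquad|\Phi|+r|\partial_x\Phi|\le CMr,\\
\min(D,D_0)\ge cr^2,\qquad|\partial_xD|+|\partial_xD_0|\le4r.
\end{gathered}
$$
Consequently $|B|\le KM$ and $|\partial_xB|\le KM/r$.

For $0<|h|\le\pi$, use the bound on $B$ where $r\le2|h|$ and the bound on $\partial_xB$ elsewhere. This yields
$$
|E(x+h)-E(x)|\le KM|h|\log\frac{2\pi}{|h|}.
$$
The double integral formula for $[E]^2$ now gives $[E]\le KM$. ∎

**The $H^2$ bound.** Let $Z=\partial_s\log g=g_x/\rho$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb T,ds)$. By Parseval, $|\int g_xE_x\,dx|\le[g_x][E]$. So Lemma 4 gives
$$
\frac d{dt}\|Z\|^2=2\int Z\,\partial_s(\partial_t\log g)\,ds=\frac1{2\rho^2}\int g_x\,(-\Lambda g_x+E_x)\,dx\le\frac{[E]^2-[g_x]^2}{4\rho^2}.
$$
Since $g_x$ has mean zero, $[g_x]^2\ge\int g_x^2\,dx=\rho\int gZ^2\,ds$. Using (16), we arrive at
$$
\frac d{dt}\|Z\|^2\le-\frac m{4\rho}\|Z\|^2+Ke^{-2t/\pi^2}.\tag{20}
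$$

In particular, $\|Z\|$ is bounded on $[\delta,T)$. Then $X''=(Z+i\kappa g)X'$ is bounded in $L^2$, so $X'$ is bounded in $C^{1/2}$. The well-stretched constant is at least $\lambda_\delta$. The continuation criterion of §2 gives $T=\infty$. This proves global existence, uniqueness, and (i)–(iv).

**Proof of (v).** By (18), $m/4\rho$ has a universal positive lower bound for $t\ge1$. So (20) gives $\|Z\|\le Ke^{-ct}$ for $t\ge\delta$, with a universal $c\in(0,\pi^{-2}]$.

The mean of $g$ in $s$ is $\rho$, so $|g-\rho|\le\int g|Z|\,ds$. With (16) and (19), we get $\|g-1\|_{L^\infty}\le Ke^{-ct}$. Therefore
$$
V:=X''-iX'=\big(Z+i(\kappa g-1)\big)X'\qquad\text{satisfies}\qquad\|V\|\le Ke^{-ct}.
$$
In Fourier series in $s$, we have $\widehat V_n=-n(n-1)\widehat X_n$. Hence
$$
\big\|X-\widehat X_0(t)-\widehat X_1(t)e^{is}\big\|_{H^2}\le C\|V\|\le Ke^{-ct}.\tag{21}
$$

It remains to show that these two coefficients converge. The rows of $G$ are divergence-free and have only a logarithmic singularity, and $-iX'\,d\sigma$ is the outward normal times arclength. The divergence theorem gives
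$$\int G\big(X(s)-X(\sigma)\big)\,iX'(\sigma)\,d\sigma=0.$$
So we may replace $X''$ by $V$ in (1). By (ii) and $L\le C$,
$$|G(X(s)-X(\sigma))|\le K\big(1+\big|\log|s-\sigma|_{\mathbb T}\big|\big),$$
which is square integrable in $\sigma$. Thus $\|\partial_tX\|_{L^\infty}\le K\|V\|\le Ke^{-ct}$.

It follows that $\widehat X_0(t)$ and $\widehat X_1(t)$ converge at the rate $e^{-ct}$ to limits $x_\infty$ and $a_\infty$. By (21), $X\to x_\infty+a_\infty e^{is}$ in $H^2$ at the same rate. Since $g\to1$, we have $|a_\infty|=1$. This proves (v) and completes the proof of the theorem. ∎

## References

Statements in [MRS] and [TW] are numbered as in the arXiv versions.

[A] B. Andrews, *Noncollapsing in mean-convex mean curvature flow*, Geom. Topol. 16 (2012), 1413–1418.

[CN] K. Chen and Q.-H. Nguyen, *The Peskin problem with $\dot B^1_{\infty,\infty}$ initial data*, SIAM J. Math. Anal. 55 (2023).

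[GH] E. García-Juárez and S. V. Haziot, *Critical well-posedness for the 2D Peskin problem with general tension*, Adv. Math. 460 (2025), 110047.

[GHKMZ] E. García-Juárez, S. V. Haziot, P.-C. Kuo, Y. Mori and H. Zhou, *On the global asymptotic stability for the 3D Peskin problem at critical regularity*, arXiv:2607.11731.

[GM] O. Gonzalez and J. H. Maddocks, *Global curvature, thickness, and the ideal shapes of knots*, Proc. Natl. Acad. Sci. USA 96 (1999), 4769–4773.

[GMS] E. García-Juárez, Y. Mori and R. M. Strain, *The Peskin problem with viscosity contrast*, Anal. PDE 16 (2023).

[LT] F.-H. Lin and J. Tong, *Solvability of the Stokes immersed boundary problem in two dimensions*, Comm. Pure Appl. Math. 72 (2019), 159–226.

[MRS] Y. Mori, A. Rodenberg and D. Spirn, *Well-posedness and global behavior of the Peskin problem of an immersed elastic filament in Stokes flow*, Comm. Pure Appl. Math. 72 (2019), 887–980; arXiv:1704.08392.

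[T] J. Tong, *Global solutions to the tangential Peskin problem in 2-D*, Nonlinearity 37 (2024); arXiv:2205.14723.

[TW] J. Tong and D. Wei, *Geometric properties of the 2-D Peskin problem*, Ann. PDE 10 (2024); arXiv:2304.09556.
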